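\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Kbar}{\overline{K}}

\begin{document}

\title[Bogomolov conjecture for irreducible stable fibers]
{An elementary proof of the Bogomolov conjecture
for stable curves with irreducible fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moriwaki proved the Bogomolov conjecture, with an explicit radius, for
non-isotrivial curves of genus $g\ge 2$ over a function field whose stable
fibers are geometrically irreducible. We give a short proof of his theorem,
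with the same constant and in every characteristic. It needs only classical
intersection theory on surfaces and Clifford's theorem, and it bounds the
number of small points linearly in $g$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $f\colon X\to Y$ is a semistable fibration of genus $g\ge2$ from a
smooth projective surface to a smooth projective curve, defined over a field
$k$ of any characteristic. Its generic fiber $C$, a curve over $K=k(Y)$, is
assumed to be smooth. We write $\omega$ for $\omega_{X/Y}$, $\delta$ for the
total number of nodes in the geometric fibers of $f$, and $\|\cdot\|$ for the
N\'eron--Tate semi-norm, normalized as in \S\ref{sec:facts}. For
$D\in\Pic^1(C)(\Kbar)$, $P\in\Pic^0(C)(\Kbar)$ and $r\ge0$, put
\[
\Sigma(D,P,r)=\{x\in C(\Kbar) : \|x-D-P\|\le r\}.
\]
Over function fields, Bogomolov's conjecture takes the following form.

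\begin{Conjecture}\label{conj}
Suppose that $f$ is non-isotrivial. For all $D$ and $P$, the set
$\Sigma(D,P,r)$ is finite for some $r>0$.
\end{Conjecture}

Moriwaki \cite[Theorem 1.2]{Mo} settled the case of irreducible stable fibers,
with an explicit $r$. Our purpose is to give a simpler proof of his result. We
obtain it in a slightly stronger form, since he asserts only finiteness in~(2).

\begin{Theorem}\label{thm:main}
Suppose that $f$ is non-isotrivial and that every fiber of its stable model is
geometrically irreducible. Then $\omega^2>0$, and the number
$A=\sqrt{\omega^2/(12g)}$ satisfies the following.
\begin{enumerate}
\item $\displaystyle A\ge\sqrt{\frac{g-1}{12g(2g+1)}\,\delta}$.
\item For all $D$, $P$ and $0<\epsilon\le1$, the set
$\Sigma(D,P,(1-\epsilon)A)$ has at most $(5g+7)/\epsilon$ elements.
\end{enumerate}
In particular, Conjecture~\ref{conj} is true for $f$.
\end{Theorem}

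Moriwaki's argument uses Zhang's admissible pairing and his lower bound for the
heights of almost all points \cite{Zh}, the Green function of a bouquet of
circles, and the Cornalba--Harris--Xiao inequality, which he derives from the
Chow semistability of canonical curves and a theorem of Bost. The conjecture
has since been proved in general, by Cinkir \cite{Ci} in characteristic zero
and by Yamaki \cite{Ya} in any characteristic. Looper, Silverman and Wilms
\cite{LSW} gave a uniform version, including the bound $16g^2+32g+124$ for the
number of torsion points on any non-isotrivial curve. The two effective proofs,
\cite{Ci} and \cite{LSW}, again rest on the admissible pairing.

Our proof has two steps. The first (cf.\ Proposition~\ref{prop:variance})
bounds from below the variance of $n$ distinct points of $C$ in its Jacobian.
The idea of applying the Hodge index theorem to a sum of many sections goes
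back to Szpiro \cite{Sz2}. It is also the basis of \cite{LSW}, where it is
combined with the admissible pairing and an estimate of Elkies type for Green
functions. We work with the ordinary intersection pairing instead, and account
for all the singular fibers by completing one square.

The second step (cf.\ Theorem~\ref{thm:slope}) is a direct proof of the
Cornalba--Harris--Xiao inequality \cite{CH,Xi}. Its concluding computation is
Xiao's, and it requires a chain of nef divisors. Xiao takes these from the
Harder--Narasimhan filtration of $f_*\omega$. Sun, Sun and Zhou \cite{SSZ}
adapt this to positive characteristic by means of Langer's theorem on Frobenius
pull-backs. Closest to our argument is that of Yuan and Zhang \cite{YZ}, who
use nef thresholds and moving parts, and then remove an error term by Frobenius
base change and reduction modulo $p$. We get the chain by projecting the
canonical curve repeatedly from a point of almost minimal height
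(cf.\ Lemma~\ref{lem:flag}). The divisors are then nef by construction, and
neither the semistability of bundles or cycles nor the characteristic plays a
role. Flags of linear projections also occur in Soul\'e's work on successive
minima \cite{So}, there together with Chow stability.

\section{Intersection numbers and the N\'eron--Tate height}\label{sec:facts}

This section collects the classical results that we take for granted. Extending
$k$ changes none of the numbers in Theorem~\ref{thm:main}, so from now on $k$
is algebraically closed. We denote by $F$ the class of a fiber of $f$. Since
$f$ is semistable, $\omega$ has non-negative degree on vertical curves.

\begin{enumerate}
\item (Base change) Let $Y'\to Y$ be a finite morphism of degree $d$, separable
or not, from a smooth projective curve. The minimal resolution $X'$ of
$X\times_YY'$ is semistable over $Y'$, and its stable model is the base change
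of that of $X$. Both $\omega^2$ and $\delta$ are multiplied by $d$.

\item (Heights) If a $\QQ$-divisor $L$ on $X$ is orthogonal to every vertical
curve, then $\|L_C\|^2=-L^2$. For a class defined over $k(Y')$, one computes on
$X'$ and divides by $d$. This is the normalization of \cite{Mo}. By the Hodge
index theorem, $\|\cdot\|^2$ is a positive semi-definite quadratic form on
$\Pic^0(C)(\Kbar)\otimes\QQ$.

\item (Adjunction) A section $S$ of $f$ satisfies $S^2=-\omega\cdot S$.

\item (Noether's formula) $12\deg f_*\omega=\omega^2+\delta$.

\item (Clifford's theorem) On a smooth projective curve, an invertible subsheaf
of the canonical sheaf with $i\ge1$ independent sections has degree at least
$2i-2$.

\item (Nef divisors) On an integral projective surface, a nef $\RR$-divisor has
non-negative intersection with itself and with every effective divisor.

\item (Smooth families) If $f$ is smooth and non-isotrivial, then $\omega^2>0$.
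This is due to Arakelov \cite{Ar} in characteristic zero and to Szpiro
\cite{Sz1} in general.
\end{enumerate}
As in \cite{Mo}, the last fact serves only to show that $A\ne0$ when
$\delta=0$.

\section{Variance of a finite set of points}\label{sec:variance}

Throughout this section the stable fibers are assumed to be irreducible. We
first describe the intersection numbers of sections.

Over each node $e$ of a stable fiber, $X$ contains a chain
$\Gamma_{e,1},\dots,\Gamma_{e,l_e-1}$ of $(-2)$-curves, which is empty if
$l_e=1$. We have $\omega\cdot\Gamma_{e,j}=0$ and $\sum_e l_e=\delta$. Each
fiber of $f$ has exactly one component outside these chains. Hence a
$\QQ$-divisor that is orthogonal to $F$ and to all $\Gamma_{e,j}$ is orthogonal
to every vertical curve. This is our only use of irreducibility.

Let $H=\bigoplus_e L^2([0,l_e])$, with real inner product
$\langle\ ,\ \rangle$ and norm $|\cdot|$. Let $\beta\in H$ be the vector with
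components $u\mapsto\frac12-\frac{u}{l_e}$. Then
\[
|\beta|^2=\sum_e\frac{l_e}{12}=\frac{\delta}{12}.
\]

\begin{Lemma}\label{lem:sections}
To each section $S$ of $f$ one can attach a vector $\psi_S\in H$ and a
$\QQ$-divisor $\widetilde S$, differing from $S$ by a combination of the
$\Gamma_{e,j}$, so that the following hold for all sections $S$ and $T$.
\begin{enumerate}
\item $\widetilde S\cdot\Gamma_{e,j}=0$ for all $e$ and $j$.
\item $\widetilde S\cdot\widetilde T=S\cdot T+\langle\psi_S,\psi_T\rangle$.
\item $|\psi_S|^2=2\langle\psi_S,\beta\rangle$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A section meets exactly one component of each fiber. Put $s_e=j$ if $S$ meets
$\Gamma_{e,j}$, and $s_e=0$ if $S$ misses the chain over $e$. Define $t_e$
likewise for $T$. With $G_e(s,t)=\min(s,t)-st/l_e$, set
\[
\widetilde S=S+\sum_e\sum_{j=1}^{l_e-1}G_e(s_e,j)\,\Gamma_{e,j},
\qquad
\psi_S=\Bigl(\mathbf 1_{[0,s_e]}-\frac{s_e}{l_e}\Bigr)_e .
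\]
(Thus $\widetilde S$ is Mumford's pull-back from the stable model.) The
function $j\mapsto G_e(s_e,j)$ vanishes at $0$ and $l_e$. For $0<j<l_e$, its
second difference at $j$ is $-1$ if $j=s_e$ and $0$ otherwise. This proves (1),
and therefore
\[
\widetilde S\cdot\widetilde T=\widetilde S\cdot T
=S\cdot T+\sum_eG_e(s_e,t_e).
\]
Now (2) and (3) follow from
\begin{gather*}
\int_0^{l_e}\Bigl(\mathbf 1_{[0,s]}-\frac{s}{l_e}\Bigr)
\Bigl(\mathbf 1_{[0,t]}-\frac{t}{l_e}\Bigr)du=G_e(s,t),\\
\int_0^{l_e}\Bigl(\mathbf 1_{[0,s]}-\frac{s}{l_e}\Bigr)
\Bigl(\frac12-\frac{u}{l_e}\Bigr)du=\frac12\,G_e(s,s).\qedhere
\end{gather*}
\end{proof}

\begin{Proposition}\label{prop:variance}
For distinct points $x_1,\dots,x_n\in C(\Kbar)$ and any
$z\in\Pic^1(C)(\Kbar)$,
\[
\frac1n\sum_{i=1}^n\|x_i-z\|^2\ \ge\
\frac{n-1}{n+g-1}\cdot\frac{\omega^2}{4(g-1)}
-\frac{n+g-1}{n}\cdot\frac{\delta}{12g}.
\]
\end{Proposition}

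\begin{proof}
Let $\bar x=\frac1n\sum x_i$. The left side equals $V+\|\bar x-z\|^2$, where
$V=\frac1n\sum\|x_i-\bar x\|^2$, so it suffices to bound $V$. A base change
multiplies $V$, $\omega^2$ and $\delta$ by the same factor. We may therefore
assume that the $x_i$ come from sections $S_i$ of $f$. Put
\[
Q=\frac1n\sum_i\widetilde S_i,\qquad
\psi=\frac1n\sum_i\psi_{S_i},\qquad
h=\omega\cdot Q=-\frac1n\sum_iS_i^2 .
\]
The divisors $\widetilde S_i-Q$ and $\omega-(2g-2)Q$ are orthogonal to $F$ and
to all $\Gamma_{e,j}$, hence to every vertical curve. So
$\|x_i-\bar x\|^2=-(\widetilde S_i-Q)^2$, and Lemma~\ref{lem:sections} gives
\begin{equation}\label{eq:V}
V=Q^2-\frac1n\sum_i\widetilde S_i^{\,2}=Q^2+h-2\langle\psi,\beta\rangle .
\end{equation}
Since $S_i\cdot S_j\ge0$ for $i\ne j$, the same lemma gives
\begin{equation}\label{eq:distinct}
Q^2+\frac hn\ge|\psi|^2 .
\end{equation}
By the Hodge index theorem, $(\omega-(2g-2)Q)^2\le0$, that is,
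\begin{equation}\label{eq:hodge}
h-(g-1)Q^2\ge\frac{\omega^2}{4(g-1)} .
\end{equation}
Add $gn$ times \eqref{eq:distinct} to $n-1$ times \eqref{eq:hodge}. The left
side of the result is $(n+g-1)(Q^2+h)$. With $c=gn/(n+g-1)$, equation
\eqref{eq:V} now yields
\[
V\ge\frac{n-1}{n+g-1}\cdot\frac{\omega^2}{4(g-1)}
+c|\psi|^2-2\langle\psi,\beta\rangle .
\]
Finally, $c|\psi|^2-2\langle\psi,\beta\rangle\ge-|\beta|^2/c=-\delta/(12c)$.
\end{proof}

\section{The Cornalba--Harris--Xiao inequality in any characteristic}

We now prove the following inequality, for which the stable fibers need not be
irreducible.

\begin{Theorem}\label{thm:slope}
$\displaystyle\omega^2\ge\frac{4(g-1)}{g}\deg f_*\omega$.
\end{Theorem}

By a \emph{model} we mean an integral projective surface $X'$ with a birational
morphism to $X\times_YY'$, where $Y'$ is a smooth projective curve finite over
$Y$. The generic fiber of $f'\colon X'\to Y'$ is then $C_{k(Y')}$. Pull-backs
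keep their names, and intersection numbers on $X'$ and degrees on $Y'$ are
divided by $\deg(Y'/Y)$. With this convention, $M\cdot F$ is the degree of a
line bundle $M$ on the generic fiber. Pulling back to a further model preserves
these numbers, nefness, and inclusions of invertible sheaves.

\begin{Lemma}\label{lem:flag}
For every $\eta>0$ there are a model $X'$, invertible sheaves
$M_1\subseteq\dots\subseteq M_g=\omega$ on $X'$, and real numbers
$\mu_1\ge\dots\ge\mu_g$ such that
\begin{enumerate}
\item $M_i\cdot F\ge2i-2$ for all $i$,
\item $M_i-\mu_iF$ is nef for all $i$,
\item $\mu_1+\dots+\mu_g\ge\deg f_*\omega-g\eta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We construct vector bundles $f_*\omega=E_g\supset\dots\supset E_0=0$, with
$E_i$ of rank $i$, passing to a new model at each step.

Suppose that $E_i$ is given on $Y'$, with $i\ge1$. The image of
$f'^*E_i\to\omega$ is $I\omega$ for a non-zero ideal sheaf $I$. After blowing
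up $I$, the image is an invertible sheaf $M_i\subseteq\omega$. On the generic
fiber it has $i$ independent sections, so Clifford's theorem gives~(1).

Choose a line bundle $L$ on $Y'$ such that $E_i\otimes L$ is globally
generated. Then $M_i\otimes f'^*L$ is globally generated too. Hence $M_i$ has
non-negative degree on vertical curves, and
\[
\mu_i=\inf\Bigl\{\frac{M_i\cdot B}{F\cdot B} :
B\subset X'\text{ a horizontal integral curve}\Bigr\}
\]
is finite. By this definition, (2) holds.

Pick $B$ for which the ratio is at most $\mu_i+\eta$, and change the base to
the normalization of $B$. Then $B$ defines a section $\sigma$, and the
surjection $f'^*E_i\to M_i$ restricts to a surjection $E_i\to\sigma^*M_i$. Let
$E_{i-1}$ be its kernel. Then
\[
\deg E_i-\deg E_{i-1}=\deg\sigma^*M_i\le\mu_i+\eta .
\]
Summing over $i$ gives (3). The inclusions among the $E_i$ give
$M_1\subseteq\dots\subseteq M_g\subseteq\omega$ on the last model.

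Two adjustments remain. By (1), the effective divisor $\omega-M_g$ is vertical.
So $\omega-\mu_gF$ has non-negative degree on horizontal curves, as it does on
vertical ones, and we may replace $M_g$ by $\omega$. Next, for $i=g-1,\dots,1$
in turn, replace $(M_i,\mu_i)$ by $(M_{i+1},\mu_{i+1})$ if $\mu_i<\mu_{i+1}$.
This preserves the inclusions and (1)--(3), and it makes the sequence $(\mu_i)$
non-increasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slope}]
We follow Xiao's computation \cite{Xi}. Apply Lemma~\ref{lem:flag} and put
$N_i=M_i-\mu_iF$. For $i<j$, the divisor $N_i+N_j$ is nef and $M_j-M_i$ is
effective, so
\[
N_j^2-N_i^2=(N_i+N_j)\cdot\bigl(M_j-M_i+(\mu_i-\mu_j)F\bigr)
\ge(2i+2j-4)(\mu_i-\mu_j).
\]
Also $N_1^2\ge0$. Summing over the pairs $(i,i+1)$, we find
\[
N_g^2\ge\sum_{i=1}^{g-1}(4i-2)(\mu_i-\mu_{i+1})
=4\sum_{i=1}^g(\mu_i-\mu_g)-2(\mu_1-\mu_g),
\]
while the pair $(1,g)$ gives $N_g^2\ge2(g-1)(\mu_1-\mu_g)$. Adding $g-1$ times
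the first inequality to the second gives
$gN_g^2\ge4(g-1)\sum_i(\mu_i-\mu_g)$. Therefore
\[
\omega^2=N_g^2+4(g-1)\mu_g\ge\frac{4(g-1)}{g}\sum_{i=1}^g\mu_i
\ge\frac{4(g-1)}{g}\bigl(\deg f_*\omega-g\eta\bigr).
\]
Let $\eta$ tend to $0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

It remains to combine the two estimates. Theorem~\ref{thm:slope} and Noether's
formula give
\begin{equation}\label{eq:delta}
\omega^2\ge\frac{g-1}{2g+1}\,\delta .
\end{equation}
So $\omega^2>0$ if $\delta>0$. If $\delta=0$, then $f$ is smooth, and
$\omega^2>0$ by \S\ref{sec:facts}\,(7). Since $A^2=\omega^2/(12g)$, inequality
\eqref{eq:delta} is assertion~(1).

For (2), let $x_1,\dots,x_n$ be distinct elements of
$\Sigma(D,P,(1-\epsilon)A)$. We have
\[
\frac{\omega^2}{4(g-1)}=\frac{3g}{g-1}A^2,\qquad
\frac{\delta}{12g}\le\frac{2g+1}{g-1}A^2,\qquad
\frac{n-1}{n+g-1}\ge1-\frac gn .
\]
Apply Proposition~\ref{prop:variance} with $z=D+P$ and divide by $A^2$. This
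gives
\begin{align*}
(1-\epsilon)^2
&\ge\frac{3g}{g-1}\Bigl(1-\frac gn\Bigr)
-\frac{2g+1}{g-1}\Bigl(1+\frac{g-1}{n}\Bigr)\\
&=1-\frac1n\Bigl(\frac{3g^2}{g-1}+2g+1\Bigr)
\ \ge\ 1-\frac{5g+7}{n},
\end{align*}
because $3g^2/(g-1)\le3g+6$ for $g\ge2$. As $(1-\epsilon)^2\le1-\epsilon$, we
conclude that $n\le(5g+7)/\epsilon$. \qed

\begin{Remark}
Letting $n\to\infty$ in Proposition~\ref{prop:variance} shows that
$\Sigma(D,P,r)$ is finite whenever
\[
r^2<\frac{\omega^2}{4(g-1)}-\frac{\delta}{12g}.
\]
By the computation in \cite[\S5]{Mo}, the right side is the admissible
self-intersection of the dualizing sheaf divided by $4(g-1)$. So our argument
also recovers the exact radius that Moriwaki's proof obtains from
\cite[Theorem 5.6]{Zh}.
\end{Remark}

\end{document}
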